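# Doubly nonlinear equations with an arbitrary graph and a flux measurable in time: existence, uniqueness, and a counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $\partial_t\beta(u)-\operatorname{div}\alpha(x,t,\nabla u)\ni f$ for an arbitrary maximal monotone graph with $0\in\beta(0)$ and every $1<p<\infty$. For fluxes merely measurable in $(x,t)$ and $L^1$ data, we construct an order-preserving, $L^1$-contractive solution map. We prove uniqueness with no regularity in time, provided the flux has slightly more than half a derivative in space. We also show that uniqueness fails for measurable fluxes, even linear uniformly elliptic ones. The counterexample lies exactly at the endpoint of our contraction criterion.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz domain, $Q=\Omega\times(0,T)$, $1<p<\infty$, and $\mathcal V=L^p(0,T;W^{1,p}_0(\Omega))$. We consider
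$$
\partial_t\xi-\operatorname{div}\alpha(x,t,\nabla u)=f,\quad \xi\in\beta(u)\ \text{ in }Q,\qquad u|_{\partial\Omega}=0,\qquad \xi(0)=\xi_0. \tag{P}
$$
Throughout, $\beta$ is any maximal monotone graph in $\mathbb R^2$ with $0\in\beta(0)$. The flux $\alpha(x,t,z)$ is Borel, is continuous and strictly monotone in $z$, and satisfies
$$
\alpha(x,t,0)=0,\qquad \alpha(x,t,z)\cdot z\ge c|z|^p-C,\qquad |\alpha(x,t,z)|\le C(1+|z|^{p-1}).
$$

### Previous results

Uchida [U1, Theorem 2.1] proved existence for arbitrary $\beta$ when $\alpha=D_za(x,z)$ is a uniformly monotone, time-independent gradient. His data satisfy
$$
\xi_0\in\beta(u_0),\quad u_0\in W^{1,p}_0,\quad \xi_0\in L^{p'}\cap L^q,\quad f\in W^{1,p'}(0,T;W^{-1,p'})\cap L^\infty(0,T;L^{p'}\cap L^q),
$$
and he obtains $\|\xi(t)\|_q\le\|\xi_0\|_q+T\sup_s\|f(s)\|_q$. For $\alpha=\alpha(z)$ he proves uniqueness of entropy solutions, and of weak solutions if $\beta$ is single-valued. The sequel [U2] adds a reaction term.

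The strongest existence result I know for arbitrary $\beta$ is due to Sbihi and Wittbold [SW]. It gives renormalized solutions for $L^1$ data and fluxes $a(u,\nabla u)$.

The uniqueness theory is due to Otto [O], Carrillo [C] and Carrillo–Wittbold [CW]. Multivalued graphs are treated in [IU, BP, AIMT]. Recent work covers obstacles, for continuous $\beta$ and $\alpha=\alpha(z)$ [L], and Trudinger's equation with time-dependent boundary values [ALP, AP]. These results concern fluxes independent of $t$, because their proofs compare solutions at different times. For time-dependent fluxes, the uniqueness arguments I know require regularity of $\beta$, time regularity of the solution, or diffusion linear in the gradient, as in [CK].

### Solutions

Let $I$ be the closure of the range $R(\beta)$. *Data* are pairs $(\xi_0,f)\in L^1(\Omega)\times L^1(Q)$ with $\xi_0\in I$ a.e. Let $T_k$ denote truncation at $\pm k$, and put
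$$
\Phi_S(\sigma)=\int_0^\sigma S(\beta^{-1}(\tau))\,d\tau\qquad(\sigma\in I).
$$
This is unambiguous, since $\beta^{-1}$ is single-valued off a countable set. If $\beta=\partial j$ with $j(0)=0$, then $j^*=\Phi_{\rm id}$ on $I$. Equations with initial conditions are tested against $C_c^\infty(\Omega\times[0,T))$.

Consider pairs $(u,\xi)$ with $u$ measurable and finite a.e., $\xi\in L^1(Q)$, and $\xi\in\beta(u)$ a.e. Write $F=\alpha(x,t,\nabla u)$.

* The pair is a **weak solution** if $u\in\mathcal V$, $\partial_t\xi=\operatorname{div}F+f$, and $\xi(0)=\xi_0$.
* The pair is a (renormalized) **solution** if $T_ku\in\mathcal V$ for all $k$, $\ k^{-1}\int_Q|\nabla T_ku|^p\to0$ as $k\to\infty$, and for all $S\in C_c^1(\mathbb R)$
$$
\partial_t\Phi_S(\xi)=\operatorname{div}(S(u)F)+S(u)f-S'(u)F\cdot\nabla u,\qquad \Phi_S(\xi)(0)=\Phi_S(\xi_0). \tag{1.1}
$$

Here $\nabla u=\nabla T_ku$ on $\{|u|<k\}$. A second solution is always denoted $(v,\eta)$, with data $(\eta_0,g)$ and flux $G$.

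### New results

**Theorem 1 (existence).** One can assign a solution to all data so that, for a.e. $t$ and $1\le q\le\infty$,
$$
\|(\xi-\eta)_+(t)\|_1\le\|(\xi_0-\eta_0)_+\|_1+\int_0^t\|(f-g)_+\|_1,\qquad
\|\xi(t)\|_q\le\|\xi_0\|_q+\int_0^t\|f\|_q, \tag{1.2}
$$
and so that $\xi_0\le\eta_0$ and $f\le g$ imply $u\le v$.

Every weak solution is a solution. If $j^*(\xi_0)\in L^1(\Omega)$ and $f\in L^1(Q)\cap\mathcal V'$, every solution is weak.

For uniqueness we measure the failure of monotonicity between nearby points *at the same time*. Let $\Lambda_\varepsilon(x_0,t)$ be the least $\lambda\in[0,1]$ such that
$$
(1-\lambda)\big[\alpha(x,t,z)\cdot w+\alpha(y,t,w)\cdot z\big]\le \alpha(x,t,z)\cdot z+\alpha(y,t,w)\cdot w \tag{1.3}
$$
for all $x,y\in\Omega\cap B(x_0,\varepsilon)$ and $z,w\in\mathbb R^d$. The right side is nonnegative, so (1.3) holds for all $\lambda\in[\Lambda_\varepsilon,1]$. The function $\Lambda_\varepsilon$ is Lebesgue measurable, since its superlevel sets are projections of Borel sets.

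**Theorem 2 (uniqueness).** Suppose two solutions satisfy, for every $k$,
$$
\liminf_{\varepsilon\to0}\frac1\varepsilon\int_Q\Lambda_\varepsilon\,\big(|F|1_{\{|u|<k\}}+|G|1_{\{|v|<k\}}\big)=0. \tag{1.4}
$$
Then, for a.e. $t$,
$$
\|\xi(t)-\eta(t)\|_1\le\|\xi_0-\eta_0\|_1+\int_0^t\|f-g\|_1, \tag{1.5}
$$
and $(u,\xi)=(v,\eta)$ if the data agree. In particular, if $\liminf_{\varepsilon\to0}\varepsilon^{-1}\|\Lambda_\varepsilon\|_{L^p(Q)}=0$, then (P) has exactly one solution for all data.

**Corollary.** For every $\beta$ and all data, (P) has exactly one solution in each of the following cases.

1. $\alpha=\alpha(t,z)$.
2. For some $\gamma>1/2$ and $L\in L^{2p}(0,T)$,
$$
(\alpha(x,t,z)-\alpha(x,t,w))\cdot(z-w)\ge c(|z|+|w|)^{p-2}|z-w|^2,
$$
$$
|\alpha(x,t,z)-\alpha(y,t,z)|\le L(t)|x-y|^\gamma|z|^{p-1}.
$$
3. $\alpha=a(x,t)|z|^{p-2}z$ with $c\le a\le C$ and $\|\operatorname{osc}_\varepsilon a\|_{L^{2p}(Q)}=o(\varepsilon^{1/2})$. Here $\operatorname{osc}_\varepsilon a(x,t)$ is the oscillation of $a(\cdot,t)$ on $\Omega\cap B(x,\varepsilon)$.

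*Proof.* In case 1, $\Lambda_\varepsilon=0$. The monotonicity inequality of case 2 also holds in case 3. Suppose $|\alpha(x,t,w)-\alpha(y,t,w)|\le\omega|w|^{p-1}$. Let $X$ be the bracket in (1.3), let $D$ be the right side, and put $s=|z|+|w|$. Then
$$
D-X\ge cs^{p-2}|z-w|^2-\omega s^{p-1}|z-w|\ge-\frac{\omega^2s^p}{4c}\ge-C\omega^2D.
$$
Hence $\Lambda_\varepsilon\le CL^2\varepsilon^{2\gamma}$ in case 2, and $\Lambda_\varepsilon\le C(\operatorname{osc}_\varepsilon a)^2$ in case 3. ∎

**Theorem 3 (nonuniqueness).** For every $d\ge1$ and $p>1$ there are a ball $\Omega$, a time $T>0$, a graph $\beta$, and a coefficient $a$ with
$$
0<c\le a\le C,\qquad |\nabla_xa(x,t)|\le C/\operatorname{dist}(x,\partial\Omega),
$$
such that the following holds for $\alpha=a(x,t)|z|^{p-2}z$ and zero source.

1. There are two bounded weak solutions with bounded gradients such that
$$
\|\xi(t)-\eta(t)\|_1=\|\xi_0-\eta_0\|_1+c_0t,\qquad c_0>0,
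$$
although $\int_Q\Lambda_\varepsilon(|F|+|G|)\le C\varepsilon$.
2. For some bounded $\xi_0\in\beta(u_0)$, with $u_0$ Lipschitz and zero on $\partial\Omega$, problem (P) has two distinct weak solutions.

Theorem 1 removes from Uchida's existence theorem the potential structure, uniform monotonicity, time independence, and regularity of the data. Unlike [SW], it allows measurable dependence on $(x,t)$. Its proof adapts known methods, and the main novelty lies in Theorems 2 and 3. The latter shows, for every $p$ and $d$, that "$=0$" in (1.4) cannot be replaced by "$<\infty$".

**Scope.** I do not treat convection or nonzero boundary values, and I do not claim that $1/2$ is optimal in the Hölder scale. Theorem 2 complements, but does not contain, the uniqueness results for autonomous fluxes that are rough in $x$. Uchida's additional regularity $u\in L^\infty(0,T;W_0^{1,p})$ depends on his stronger hypotheses; for our data it fails already when $\beta=0$.

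## 2. Chain rule and truncation

Call $(u,\xi,F,f,\xi_0)$ a *balance* for $\beta$ if $u\in\mathcal V$, $\xi\in L^1(Q)$, $\xi\in\beta(u)$, $F\in L^{p'}(Q)^d$, the pair $(\xi_0,f)$ is data, and
$$
\partial_t\xi=\operatorname{div}F+f,\qquad\xi(0)=\xi_0 .
$$
The next lemma is a version of the chain rule of [AL, O, CW].

**Lemma 4.** Let $S$ be Lipschitz with $S'$ compactly supported, and let $\zeta\in C_c^\infty(\mathbb R^d\times[0,T))$. Assume $S(0)=0$ or $\operatorname{supp}\zeta\subset\Omega\times[0,T)$. Every balance satisfies
$$
\int_Q\Phi_S(\xi)\zeta_t+\int_\Omega\Phi_S(\xi_0)\zeta(0)+\int_QS(u)(f\zeta-F\cdot\nabla\zeta)=\int_Q\zeta F\cdot\nabla S(u). \tag{2.1}
$$
If a finite measure $\nu$ on $\Omega\times[0,T)$ is added to the right side of the equation, then for $S=T_k$ and $0\le\zeta\le1$, (2.1) holds with error at most $2k\|\nu\|$.

*Proof.* For constant $S$, (2.1) is the equation. By linearity we may assume that $S$ is nondecreasing, $S(0)=0$, and $\zeta\ge0$. Then $\Phi=\Phi_S$ is nonnegative, convex and $\|S\|_\infty$-Lipschitz on $I$, with subgradient $S(u)$ at $\xi$. Extend it to a nonnegative convex function on $\mathbb R$ with the same Lipschitz bound.

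Put $\xi=\xi_0$, $F=0$, $f=0$ for $t<0$, and let $L(s)w=\int_\Omega(f(s)w-F(s)\cdot\nabla w)$. For $t<t'$ outside a null set,
$$
\int_\Omega(\xi(t')-\xi(t))w=\int_t^{t'}L(s)w\,ds,
$$
with error at most $\|w\|_\infty|\nu|(\Omega\times[t,t'])$. This holds for $w\in C_c^\infty(\Omega)$, and by bounded approximation for $w\in W_0^{1,p}\cap L^\infty$. For $w(t)=S(u(t))\zeta(t)$, convexity gives, up to these errors,
$$
\int_\Omega[\Phi(\xi(t))-\Phi(\xi(t-h))]\zeta(t)\le\int_{t-h}^tL(s)w(t)\,ds,
$$
$$
\int_\Omega[\Phi(\xi(t+h))-\Phi(\xi(t))]\zeta(t)\ge\int_t^{t+h}L(s)w(t)\,ds.
$$
Divide by $h$, integrate over $t>0$, and let $h\to0$. Both right sides tend to $\int_0^TL(t)w(t)\,dt$, and each error is at most $\|w\|_\infty\|\nu\|$. The first left side tends to
$$
J=-\int_Q\Phi(\xi)\zeta_t-\int_\Omega\Phi(\xi_0)\zeta(0).
$$

For the second, note that $\xi(t)\to\xi_0+\nu|_{t=0}$ in $\mathcal D'(\Omega)$ as $t\downarrow0$ outside the null set. Mollifying in $x$ and using Jensen's inequality and Fatou's lemma, we get
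$$
\liminf_{t\downarrow0}\int_\Omega\Phi(\xi(t))\zeta(t)\ge\int_\Omega\Phi(\xi_0)\zeta(0)-\|S\|_\infty\|\zeta\|_\infty\|\nu\|.
$$
So the upper limit of the second left side is at most $J+\|S\|_\infty\|\zeta\|_\infty\|\nu\|$. Both assertions follow. ∎

In particular, weak solutions are solutions.

**Truncation.** Fix $S_1\in C_c^\infty(-2,2)$ with $0\le S_1\le1$ and $S_1=1$ on $[-1,1]$. Put $S_n(r)=S_1(r/n)$. Let $\beta_n$ be a maximal monotone extension of the monotone set $\{(T_{2n}r,\Phi_{S_n}(\sigma)):\sigma\in\beta(r)\}$. By (1.1), every solution gives a balance for $\beta_n$:
$$
\big(T_{2n}u,\ \Phi_{S_n}(\xi),\ S_n(u)F,\ f_n,\ \Phi_{S_n}(\xi_0)\big),\qquad f_n=S_n(u)f-S_n'(u)F\cdot\nabla u. \tag{2.2}
$$
As $n\to\infty$, we have $\Phi_{S_n}(\xi)\to\xi$, $\Phi_{S_n}(\xi_0)\to\xi_0$ and $f_n\to f$ in $L^1$.

By a change of variables, the primitive of $T_k\circ\beta_n^{-1}$ evaluated at $\Phi_{S_n}(\sigma)$ equals $\Phi_{S_nT_k}(\sigma)$. Apply Lemma 4 to (2.2) and let $n\to\infty$. For $\theta\in C_c^\infty([0,T))$ this gives
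$$
\int_Q\theta F\cdot\nabla T_ku=\int_Q\big(\theta'\Phi_{T_k}(\xi)+\theta fT_ku\big)+\theta(0)\int_\Omega\Phi_{T_k}(\xi_0). \tag{2.3}
$$
Taking nonincreasing $\theta\uparrow1$, we obtain
$$
\int_QF\cdot\nabla T_ku\le\int_QfT_ku+\int_\Omega\Phi_{T_k}(\xi_0). \tag{2.4}
$$
If $j^*(\xi_0)\in L^1$ and $f\in L^1\cap\mathcal V'$, then (2.4) bounds $T_ku$ in $\mathcal V$ uniformly in $k$. Thus $u\in\mathcal V$, and letting $n\to\infty$ in (2.2) shows that the solution is weak. This proves the last paragraph of Theorem 1.

## 3. Existence

We use the following standard property of strictly monotone fluxes.

**(S)** *If $z_m\rightharpoonup z$ in $L^p$, $0\le\theta\le1$, and $\limsup\int\theta\,\alpha(z_m)\cdot(z_m-z)\le0$, then $z_m\to z$ in $L^p(\{\theta=1\})$.*

Indeed, $(\alpha(z_m)-\alpha(z))\cdot(z_m-z)\to0$ in $L^1$ on this set. Coercivity then gives equi-integrability of $|z_m|^p$, and strict monotonicity gives a.e. convergence along subsequences.

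**Step 1: the elliptic problem** (compare [U1, §3]). Let $A(x,z)$ satisfy our hypotheses on the flux, and let $\|h\|_\infty\le M$. We solve
$$
\xi-\operatorname{div}A(x,\nabla u)=h,\qquad\xi\in\beta(u),\qquad u\in W_0^{1,p}.
$$
Replace $\beta$ by $T_{M+1}\circ\beta^\lambda$, where $\beta^\lambda$ is the Yosida approximation. The Minty–Browder theorem gives a solution $(u_\lambda,\xi_\lambda)$. Testing with nondecreasing Lipschitz functions of $\xi_\lambda$ that vanish at $0$ gives $\|\xi_\lambda\|_q\le\|h\|_q$ for $1\le q\le\infty$. In particular the truncation is inactive, and $\xi_\lambda\in\beta(u_\lambda-\lambda\xi_\lambda)$.

For two right sides, test the difference of the equations with $\delta^{-1}T_\delta((u_\lambda-\hat u_\lambda)_+)$ and let $\delta\to0$. This gives $\|(\xi_\lambda-\hat\xi_\lambda)_+\|_1\le\|(h-\hat h)_+\|_1$.

By Rellich's theorem and (S), along a subsequence $u_\lambda\to u$ in $W_0^{1,p}$ and $\xi_\lambda\to\xi$ weakly* in $L^\infty$. The limit solves the problem and inherits both estimates. Testing with $(u-\hat u)_+$ shows that $h\le\hat h$ implies $u\le\hat u$. In particular the solution is unique.

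**Step 2: bounded data.** Let $f\in L^\infty$, and let $\xi_0$ take values in a compact subset of $R(\beta)$. With $t_i=iT/N$ and $\xi^0=\xi_0$, use Step 1 to solve
$$
\xi^i-\operatorname{div}\int_{t_{i-1}}^{t_i}\alpha(x,t,\nabla u^i)\,dt=\xi^{i-1}+\int_{t_{i-1}}^{t_i}f\,dt,\qquad\xi^i\in\beta(u^i).
$$
Put $(u_N,\xi_N)=(u^i,\xi^i)$ on $(t_{i-1},t_i]$, and $F_N=\alpha(x,t,\nabla u_N)$. Step 1 gives the discrete versions of (1.2) and of order preservation. Testing with $u^i$ and summing gives
$$
\int_\Omega j^*(\xi^i)+\int_0^{t_i}\!\!\int_\Omega F_N\cdot\nabla u_N\le\int_\Omega j^*(\xi_0)+\int_0^{t_i}\!\!\int_\Omega fu_N. \tag{3.1}
$$
Hence $u_N$, $F_N$, $\xi_N$ are bounded in $\mathcal V$, $L^{p'}$, $L^\infty$ respectively, and
$$
\|\xi_N(t)-\xi_N(s)\|_{W^{-1,p'}}\le C(|t-s|+1/N)^{1/p}.
$$
The embedding $L^\infty\subset W^{-1,p'}$ is compact, so the Arzelà–Ascoli argument applies.

Fix one free ultrafilter on $\mathbb N$, the same for all data. Along it, $u_N\rightharpoonup u$, $F_N\rightharpoonup\bar F$, and $\xi_N(t)\to\xi(t)$ in $W^{-1,p'}$ uniformly in $t$. For any two data these limits are attained along a common subsequence. Therefore (1.2) and order preservation pass to the limit.

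Since $\int_Q\xi_Nu_N\to\int_Q\xi u$, lower semicontinuity gives $\int_Q(j(u)+j^*(\xi))\le\int_Q\xi u$. Thus $\xi\in\beta(u)$, and the limit is a balance with flux $\bar F$. Lemma 4 with $S=T_k$, followed by $k\to\infty$, gives for a.e. $t$
$$
\int_\Omega j^*(\xi(t))+\int_0^t\!\!\int_\Omega\bar F\cdot\nabla u=\int_\Omega j^*(\xi_0)+\int_0^t\!\!\int_\Omega fu.
$$
Comparing with (3.1), we get $\limsup\int_0^t\!\int F_N\cdot\nabla u_N\le\int_0^t\!\int\bar F\cdot\nabla u$. By (S), $\bar F=\alpha(x,t,\nabla u)$.

**Step 3: monotone limits.** *Let $(u_m,\xi_m)$ be solutions whose data converge in $L^1$ to $(\xi_0,f)$. Suppose $u_m$ is monotone in $m$ and $\xi_m\to\xi$ in $L^1(Q)$. Then the limit is a solution.*

By (2.4), $\int|\nabla T_ku_m|^p\le Ck$ for $k\ge1$. Poincaré's inequality gives $|\{|u_m|\ge k\}|\le Ck^{1-p}$. Thus $u=\lim u_m$ is finite a.e., $\xi\in\beta(u)$, and $T_ku_m\rightharpoonup T_ku$ in $\mathcal V$. Moreover,
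$$
\limsup_m\frac1k\int_QF_m\cdot\nabla T_ku_m\le e(k):=\frac1k\Big(\int_Q|fT_ku|+\int_\Omega\Phi_{T_k}(\xi_0)\Big).
$$
By dominated convergence $e(k)\to0$. Hence $k^{-1}\int|\nabla T_ku|^p\to0$.

Pass to a subsequence with $\alpha(x,t,\nabla T_ku_m)\rightharpoonup\bar F_k$ for all integers $k$. For $l\ge k$ we have $\bar F_l=\bar F_k$ on $\{|u|<k\}$. Letting $m\to\infty$ in (2.2) gives
$$
\partial_t\Phi_{S_n}(\xi)=\operatorname{div}(S_n(u)\bar F_{2n})+S_n(u)f+\nu_n,\qquad\|\nu_n\|\le Ce(2n),
$$
with initial value $\Phi_{S_n}(\xi_0)$.

Apply the last part of Lemma 4 and let $n\to\infty$. For $0\le\theta\le1$ we obtain (2.3) with $\bar F_k$ in place of $F$. The right side of (2.3) for $u_m$ converges to that for $u$, so
$$
\int_Q\theta F_m\cdot\nabla T_ku_m\to\int_Q\theta\bar F_k\cdot\nabla T_ku.
$$
By (S), $\nabla T_ku_m\to\nabla T_ku$ in $L^p(\Omega\times(0,T'))$ for every $T'<T$. We can now pass to the limit in (1.1).

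**Step 4: general data.** We use the doubly monotone approximation of Ammar and Wittbold [AW]. Choose $a_m\le0\le b_n$ in $R(\beta)$ with $a_m\downarrow\inf I$ and $b_n\uparrow\sup I$. Apply Step 2 to the data
$$
\max(a_m,\min(\xi_0,b_n)),\qquad\max(-m,\min(f,n)).
$$
The resulting $u_{m,n}$ increase in $n$ and decrease in $m$. By (1.2), the $\xi_{m,n}$ converge in $L^\infty(0,T;L^1)$ as $n\to\infty$ and then $m\to\infty$. Apply Step 3 to each limit. The truncations preserve order, are $1$-Lipschitz, and fix $0$, so (1.2) and order preservation persist. This proves Theorem 1. ∎

## 4. Level sets and entropy inequalities

In this section we fix a balance such that
$$
F\cdot\nabla u\ge0,\qquad F=0\ \text{ a.e. on }\{\nabla u=0\}. \tag{4.1}
$$
The balances (2.2) have this property. Choose Borel representatives and extend all functions by zero outside $\Omega$. For $t<0$ put $\xi=\xi_0$, $F=0$ and $f=0$.

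The gradient of a Sobolev function vanishes a.e. on the preimage of a null set. So the image of $1_{\{\nabla u\ne0\}}dx\,dt$ under $(x,t)\mapsto(t,u(x,t))$ is absolutely continuous. Disintegration gives a measurable family of finite measures $\mu^u_{t,r}$, concentrated on $\{x\in\Omega:u(x,t)=r\}$, such that for a.e. $t$ and all Borel $\Psi\ge0$
$$
\int_{\{\nabla u(t)\ne0\}}\Psi(x,u(x,t))\,dx=\int_{\mathbb R}\int\Psi(x,r)\,d\mu^u_{t,r}(x)\,dr. \tag{4.2}
$$
For a.e. $(t,r)$ and all $\varphi\in C_c^1(\mathbb R^d)$,
$$
\int\operatorname{sgn}(r-u(x,t))\nabla\varphi\,dx=2\int\varphi\,\nabla u\,d\mu^u_{t,r}. \tag{4.3}
$$
To see this, multiply by an arbitrary $S'(r)\in C_c(\mathbb R)$ and integrate in $r$. The identity becomes $-2\int S(u)\nabla\varphi=2\int\varphi\nabla S(u)$. Separability makes the exceptional set independent of $\varphi$.

Let $m_r=(F\cdot\nabla u)\,\mu^u_{t,r}\,dt$. This is the dissipation measure familiar from kinetic formulations [CP], and $\int m_r(Q)\,dr<\infty$. Call $k\in D(\beta)$ *regular* if $\beta(k)$ is a singleton and $k$ is a Lebesgue point of $r\mapsto m_r(\zeta)$ for all $\zeta\in C(\overline Q)$. By separability, a.e. $k\in D(\beta)$ is regular.

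Order the points $\pi=(k,\kappa)$ of the graph $\beta$ by the value of $k+\kappa$. Write $U=(u,\xi)$, and understand $\operatorname{sgn}(U-\pi)$ in this order, with $\operatorname{sgn}0=0$. On $\mathbb R^d\times(-\infty,T)$ define the distribution
$$
K_\pi=-\partial_t|\xi-\kappa|+\operatorname{div}(\operatorname{sgn}(U-\pi)F)+\operatorname{sgn}(U-\pi)f.
$$
The next lemma adapts Carrillo's entropy inequalities [C].

**Lemma 5.** There is a nonnegative Radon measure $\Gamma$ on $\partial\Omega\times(-\infty,T)$ such that
$$
K_{(0,0)}\ge\Gamma,\qquad K_\pi\ge-\Gamma\ \text{ for all }\pi\in\beta,\qquad K_\pi\ge2m_k-\Gamma\ \text{ if $k$ is regular}.
$$
Moreover, $\operatorname{ess\,lim}_{t\downarrow0}\|\xi(t)-\xi_0\|_1=0$.

*Proof.* Write $K_\pi=P_\pi+N_\pi$, where
$$
P_\pi=-\partial_t(\xi-\kappa)_++\operatorname{div}(1_{\{U>\pi\}}F)+1_{\{U>\pi\}}f,
$$
$$
N_\pi=-\partial_t(\kappa-\xi)_+-\operatorname{div}(1_{\{U<\pi\}}F)-1_{\{U<\pi\}}f.
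$$
Below, "inside" means on $\Omega\times(-\infty,T)$, and "globally" means on $\mathbb R^d\times(-\infty,T)$.

*Positivity.* Let $\kappa^-\le\kappa^+$ be the possibly infinite endpoints of $\beta(k)$. Use Lemma 4 with $S(r)=\min(1,(r-k)_+/\delta)$ and with $S(r)=-\min(1,(k-r)_+/\delta)$. Letting $\delta\to0$, we find that
$$
M^+=-\partial_t(\xi-\kappa^+)_++\operatorname{div}(1_{\{u>k\}}F)+1_{\{u>k\}}f,
$$
$$
M^-=-\partial_t(\kappa^--\xi)_+-\operatorname{div}(1_{\{u<k\}}F)-1_{\{u<k\}}f
$$
are nonnegative inside. Globally, $M^+\ge0$ if $k\ge0$, and $M^-\ge0$ if $k\le0$. If $k$ is regular, the same limit gives $P_\pi=N_\pi=m_k$ inside.

Let $w$ be the projection of $\xi$ onto the interval $\beta(k)$. Since $F=0$ a.e. on $\{u=k\}$, the equation gives, inside,
$$
\partial_tw=1_{\{u=k\}}f+M^+-M^-\le1_{\{u=k\}}f+M^+.
$$
Mollify this inequality and multiply it by $H$ evaluated at the mollification of $w$, where $H$ is smooth and $0\le H\le1$. Remove the mollification, and then let $H\to1_{(\kappa,\infty)}$ pointwise. We obtain, inside,
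$$
\partial_t(w-\kappa)_+\le1_{\{u=k,\ \xi>\kappa\}}f+M^+.
$$
This inequality contains no spatial derivatives. Multiplying by cutoffs increasing to $1_\Omega$ therefore shows that it holds globally when $k\ge0$.

Now $(\xi-\kappa)_+=(\xi-\kappa^+)_++(w-\kappa)_+$. Hence $P_\pi\ge0$ inside, and globally if $k\ge0$. Symmetrically, $N_\pi\ge0$ inside, and globally if $k\le0$.

*The boundary.* All these distributions vanish outside $\overline\Omega$. With $R=-\partial_t\xi+\operatorname{div}F+f$, we have
$$
P_\pi-N_\pi=R-1_{\{U=\pi\}}f.
$$
Let $\Gamma$ be the restriction of $P_{(0,0)}+N_{(0,0)}$ to the lateral boundary. Taking $\pi=(0,0)$ shows that $R$ is a measure with $|R|\le\Gamma$. For general $\pi$, one of $P_\pi,N_\pi$ is globally nonnegative. Thus both are measures, and their boundary parts differ by $R$. The three inequalities follow.

*The initial value.* Positivity of $K_\pi$ gives
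$$
\operatorname*{ess\,limsup}_{t\downarrow0}\int_\Omega|\xi(t)-\kappa|\varphi\le\int_\Omega|\xi_0-\kappa|\varphi .
$$
This holds for $\kappa\in R(\beta)$ and $0\le\varphi\in C_c^\infty(\Omega)$, and also for $\kappa=0$ and $0\le\varphi\in C_c^\infty(\mathbb R^d)$.

Approximate $\xi_0$ in $L^1$ by a function in $C_c(\Omega)$ with values in $R(\beta)$. For any $\delta>0$ this yields finitely many admissible pairs $(\kappa_i,\varphi_i)$ with $\sum\varphi_i=1$ on $\Omega$ and $\sum\int|\xi_0-\kappa_i|\varphi_i<\delta$. The essential upper limit of $\|\xi(t)-\xi_0\|_1$ is then at most $2\delta$. ∎

## 5. Proof of Theorem 2

We double the variables, following Kruzhkov and [C]. The key point is to undo the doubling in time *before* using monotonicity, while retaining the dissipation on each level set.

Fix $n$. In Steps 1–4, $(u,\xi,F,f,\xi_0)$ and $(v,\eta,G,g,\eta_0)$ denote the truncated balances (2.2), extended as in Section 4. They belong to the same graph $\beta_n$, and
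$$
F=S_n(u)\alpha(x,t,\nabla u),\qquad G=S_n(v)\alpha(x,t,\nabla v). \tag{5.1}
$$

**Step 1: the kernel.** Cover $\overline\Omega$ by $\Omega$ and finitely many patches in which $\Omega$ is a Lipschitz epigraph. Let $\chi_j$ be a subordinate smooth partition of unity, with $\sum\chi_j=1$ near $\overline\Omega$.

Choose smooth *even* probability densities $\rho^j$ supported in the unit ball. For a boundary patch, take the support inside a narrow double cone about the vertical direction. At a boundary point of the patch, one half of this cone lies locally in $\Omega$ and the other half lies outside. Put
$$
\psi(x,y)=\sum_j\chi_j(x)\rho^j_\varepsilon(x-y),\qquad\rho^j_\varepsilon=\varepsilon^{-d}\rho^j(\cdot/\varepsilon).
$$
With $\iota=1_\Omega-1_{\mathbb R^d\setminus\Omega}$, for small $\varepsilon$ we have, uniformly,
$$
\int\psi(x,y)\iota(y)\,dy=0\quad(x\in\partial\Omega),\qquad\int\psi(x,y)\iota(x)\,dx=O(\varepsilon)\quad(y\in\partial\Omega). \tag{5.2}
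$$

**Step 2: doubling, and return to equal times.** Let $X=(x,t)$, $Y=(y,s)$ and $V=(v,\eta)$. Take $0\le\theta\in C_c^\infty(0,T)$ and a time mollifier $\delta_h$, and set
$$
\phi(X,Y)=\theta(t)\delta_h(t-s)\psi(x,y).
$$
Apply Lemma 5 to the first balance with $\pi=V(Y)$ and test function $\phi(\cdot,Y)$, and integrate in $Y$. Here $V(Y)=(0,0)$ for $y\notin\Omega$, and $v(Y)$ is regular for a.e. $Y$ with $\nabla v(Y)\ne0$. Do the same with the two balances exchanged, and add.

By (5.2), the boundary measures contribute $O(\varepsilon)$, uniformly for small $h$. Put $\sigma=\operatorname{sgn}(U(X)-V(Y))$. Using (4.2), we obtain
$$
\begin{aligned}
&\iint\Big[|\xi(X)-\eta(Y)|\theta'\delta_h\psi+|f(X)-g(Y)|\phi-\sigma F(X)\cdot\nabla_x\phi+\sigma G(Y)\cdot\nabla_y\phi\Big]dX\,dY\\
&\quad\ge2\iiint\!\!\iint\phi\,\big[(F\cdot\nabla u)(X)+(G\cdot\nabla v)(Y)\big]\,d\mu^u_{t,r}(x)\,d\mu^v_{s,r}(y)\,ds\,dt\,dr-C\varepsilon .
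\end{aligned} \tag{5.3}
$$

Let $h\to0$ with $\varepsilon$ fixed. By (4.1), $F$ vanishes a.e. on each level set of $u(\cdot,t)$, and likewise for $G$ and $v$. So in the flux terms we may replace $\sigma$ by $\operatorname{sgn}(u(X)-v(Y))$. For the same reason, both fluxes vanish a.e. on $\{(x,y,t):u(x,t)=v(y,t)\}$. Continuity of translations now shows that the left side of (5.3) converges to its equal-time version.

On the right side, for a.e. $(t,r)$ the time mollifications of $\mu^v_{s,r}$ and $(G\cdot\nabla v)\mu^v_{s,r}$ converge weakly to their values at $s=t$. This follows from Lebesgue's differentiation theorem and the separability of $C(\overline\Omega)$. The integrand is nonnegative, so Fatou's lemma applies.

To state the result, suppress $t$, write $\sigma=\operatorname{sgn}(u(x)-v(y))$, and define
$$
\begin{aligned}
\mathcal C(\varphi)&=\iint\sigma\,\big[F(x)\cdot\nabla_y\varphi-G(y)\cdot\nabla_x\varphi\big]\,dx\,dy,\\
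\mathcal D&=2\int\!\!\iint\psi\,\big[F(x)\cdot\nabla u(x)+G(y)\cdot\nabla v(y)\big]\,d\mu^u_r(x)\,d\mu^v_r(y)\,dr,\\
\mathcal E&=-\iint\sigma\,(F(x)-G(y))\cdot(\nabla_x+\nabla_y)\psi\,dx\,dy.
\end{aligned}
$$
We have proved
$$
-\int\theta'\iint|\xi(x)-\eta(y)|\psi\le\int\theta\Big[\iint|f(x)-g(y)|\psi+\mathcal E+\mathcal C(\psi)-\mathcal D\Big]+C\varepsilon. \tag{5.4}
$$

**Step 3: monotonicity at a fixed time.** By (4.2) and (4.3), for a.e. $t$ and all $\varphi\in C_c^1(\mathbb R^{2d})$,
$$
\mathcal C(\varphi)=2\int\Big(\iint\varphi\,\big[F(x)\cdot\nabla v(y)+G(y)\cdot\nabla u(x)\big]\,d\mu^u_r(x)\,d\mu^v_r(y)\Big)dr. \tag{5.5}
$$
The inner integral converges absolutely for a.e. $r$, and by (4.3) its value is integrable in $r$.

Take a smooth partition of unity $\omega_i$ on $\mathbb R^d$, subordinate to balls $B(x_i,\varepsilon)$ of bounded overlap, with $|\nabla\omega_i|\le C/\varepsilon$. Put
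$$
\ell(x)=\sum_i\omega_i(x)\Lambda_{2\varepsilon}(x_i,t)\in[0,1].
$$
If $x\in B(x_i,\varepsilon)$ and $|x-y|\le\varepsilon$, then $x,y\in B(x_i,2\varepsilon)\subset B(y,4\varepsilon)$. Hence (1.3) holds with $\lambda=\ell(x)$ for all $x,y\in\Omega$ with $|x-y|\le\varepsilon$. Also
$$
\ell(x)+\varepsilon|\nabla\ell(x)|\le C\Lambda_{4\varepsilon}(y,t)\qquad\text{whenever }|x-y|\le\varepsilon. \tag{5.6}
$$

In (5.5) we have $u(x)=v(y)=r$, so the two fluxes in (5.1) carry the same factor $S_n(r)\ge0$. Therefore (1.3) gives $\mathcal C((1-\ell)\psi)\le\mathcal D$. We estimate the remainder using the original definition of $\mathcal C$ and (5.6):
$$
\mathcal C(\psi)-\mathcal D\le\mathcal C(\ell\psi)\le\frac C\varepsilon\int_\Omega\Lambda_{4\varepsilon}\,(|F|+|G|)\,dx. \tag{5.7}
$$

**Step 4: the limit $\varepsilon\to0$.** By (5.1), $F=G$ a.e. on $\{u=v\}$. Consequently, as $z\to0$,
$$
\operatorname{sgn}(u-v(\cdot-z))\,(F-G(\cdot-z))\to\operatorname{sgn}(u-v)(F-G)\quad\text{in }L^1.
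$$
We have $(\nabla_x+\nabla_y)\psi=\sum_j\nabla\chi_j(x)\rho^j_\varepsilon(x-y)$ and $\sum_j\nabla\chi_j=0$ on $\Omega$. Hence $\int\theta\mathcal E\,dt\to0$.

Insert (5.7) into (5.4), and let $\varepsilon\to0$ along a sequence furnished by (1.4) with $k=2n$. This gives
$$
-\int\theta'\|\xi-\eta\|_1\,dt\le\int\theta\|f-g\|_1\,dt.
$$
Together with the initial trace in Lemma 5, this proves (1.5) for the truncated balances. Letting $n\to\infty$ proves (1.5).

**Step 5: uniqueness of $u$.** Return to the original solutions and suppose that their data agree. Then $\xi=\eta$, so (2.2) gives
$$
-\operatorname{div}(S_n(u)F-S_n(v)G)=f_n-g_n,\qquad\|f_n-g_n\|_1\to0.
$$
Test with $T_1(T_{3n}u-T_{3n}v)$. Since $|S_n'|\le C/n$,
$$
\int_{\{|u-v|<1\}}S_n(u)(F-G)\cdot(\nabla u-\nabla v)\le\|f_n-g_n\|_1+\frac Cn\int_Q\big(1+|\nabla T_{3n}u|^p+|\nabla T_{3n}v|^p\big).
$$
The right side tends to zero. By Fatou's lemma and strict monotonicity, $\nabla u=\nabla v$ a.e. on $\{|u-v|<1\}$. For integers $k\ge1$ it follows that
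$$
\int_Q|\nabla T_1(T_ku-T_kv)|^p\le\int_{\{k-1<|u|<k\}}|\nabla u|^p+\int_{\{k-1<|v|<k\}}|\nabla v|^p.
$$
The Cesàro means of the right side tend to zero, so it tends to zero along a subsequence. Poincaré's inequality then gives $u=v$.

Finally, truncated fluxes belong to $L^{p'}(Q)$. Hölder's inequality and Theorem 1 therefore give the last assertion of Theorem 2. ∎

## 6. Proof of Theorem 3

We construct two solutions with $\xi\ge\eta$ for which the smaller one loses mass through the boundary faster. We first work on the interval $0<y<8$, with $T=1/4$.

Let $H$ be the Heaviside graph, with $H(0)=[0,1]$, and put
$$
\beta(r)=\sum_{k\ge0}2^{-k}H(r-2^{-k}).
$$
This graph is maximal monotone. It satisfies $\beta(0)=\{0\}$, $\beta=2^{-k}$ on $(2^{-k-1},2^{-k})$, and $\beta(1)=[1,2]$.

**Fluxes.** Let $A$ be $1$-periodic, equal to $1$ on $[0,\frac12)$ and to $3$ on $[\frac12,1)$. The set
$$
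E=\{\tau:A(\tau)=1,\ A(4\tau)=3\}
$$
occupies a quarter of each period. Let $B=1$ on $E$ and $B=M>1$ elsewhere. Define
$$
\mathcal F(\tau)=(B(\tau)+A(4\tau))^{1-p},\qquad\mathcal G(\tau)=(B(\tau)+2A(\tau))^{1-p}.
$$
Both functions take values in $(0,1)$. Fix $M$ so large that their means satisfy
$$
\overline{\mathcal G}-\overline{\mathcal F}\ge\tfrac14(3^{1-p}-4^{1-p})-M^{1-p}>0. \tag{6.1}
$$
For $k\ge0$, let $A_k,B_k,F_k,G_k$ be $A,B,\mathcal F,\mathcal G$ evaluated at $\tau=20\cdot4^kt$. Put $F_{-1}=G_{-1}=0$. Then, for $k\ge0$,
$$
F_k=(B_k+A_{k+1})^{1-p},\qquad G_k=(B_k+2A_k)^{1-p}, \tag{6.2}
$$
and, by periodicity,
$$
\Big|\int_0^t(F_k-\overline{\mathcal F})\Big|\le\frac{4^{-k}}{20},\qquad \Big|\int_0^t(G_k-\overline{\mathcal G})\Big|\le\frac{4^{-k}}{20}. \tag{6.3}
$$

**Fronts.** Define
$$
s_k(t)=4\cdot2^{-k}+2^k\int_0^t(F_k-F_{k-1}),\qquad \tilde s_k(t)=6\cdot2^{-k}+2^k\int_0^t(G_k-G_{k-1}).
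$$
By (6.3) for $k\ge1$, and because $T=1/4$ for $k=0$,
$$
|2^ks_k-4|\le\tfrac14,\qquad|2^k\tilde s_k-6|\le\tfrac14. \tag{6.4}
$$
In particular, $s_{k+1}<\tilde s_{k+1}<s_k<\tilde s_k<7$. Put
$$
\xi=\sum_{k\ge0}2^{-k}1_{\{y>s_k(t)\}},\qquad F=\sum_{k\ge0}F_k(t)1_{\{s_{k+1}(t)<y<s_k(t)\}}.
$$
Define $\eta$ and $G$ in the same way from $\tilde s_k$ and $G_k$. In distributions on $y>0$,
$$
\partial_t\xi=\sum_k(F_{k-1}-F_k)\,\delta_{y=s_k(t)}=\partial_yF,
$$
and likewise $\partial_t\eta=\partial_yG$. Both $\xi$ and $\eta$ belong to $C([0,T];L^1)$.

**A common coefficient.** Take $0\le\chi\in C_c^\infty(-\frac14,\frac14)$ with integral $1$, and set
$$
\varrho(y,t)=\tfrac14+\sum_{k\ge0}\Big[c_k(t)\chi(2^ky-5)+\tilde c_k(t)\chi(2^ky-\tfrac72)\Big],
$$
where
$$
c_k=A_k-2^{k-2}(\tilde s_k-s_k),\qquad\tilde c_k=\tfrac12B_k-2^{k-2}(s_k-\tilde s_{k+1}).
$$
By (6.4), $c_k\ge3/8$ and $\tilde c_k\ge5/32$. The two bumps with index $k$ are supported in $(s_k,\tilde s_k)$ and $(\tilde s_{k+1},s_k)$ respectively. Hence $\frac14\le\varrho\le C$, $|\partial_y\varrho|\le C/y$, and
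$$
\int_{s_k}^{\tilde s_k}\varrho\,dy=2^{-k}A_k,\qquad\int_{\tilde s_{k+1}}^{s_k}\varrho\,dy=2^{-k-1}B_k. \tag{6.5}
$$
Now define
$$
u(y,t)=\int_0^y\varrho\,F^{1/(p-1)},\qquad v(y,t)=\int_0^y\varrho\,G^{1/(p-1)}.
$$
These functions are uniformly Lipschitz in $y$, and
$$
F=\varrho^{1-p}u_y^{p-1},\qquad G=\varrho^{1-p}v_y^{p-1}.
$$
By (6.2) and (6.5), $u$ increases by exactly $2^{-k-1}$ across $(s_{k+1},s_k)$. The same holds for $v$ across $(\tilde s_{k+1},\tilde s_k)$. Therefore $u(s_k)=v(\tilde s_k)=2^{-k}$, and so $\xi\in\beta(u)$ and $\eta\in\beta(v)$ a.e.

**Growth of the distance.** We have $\int_0^8|\xi-\eta|\,dy=\sum_k2^{-k}(\tilde s_k-s_k)$. The increment of this sum telescopes, and (6.3) gives
$$
\int_0^8|\xi-\eta|(t)\,dy-\int_0^8|\xi-\eta|(0)\,dy=\lim_{K\to\infty}\int_0^t(G_K-F_K)=(\overline{\mathcal G}-\overline{\mathcal F})\,t. \tag{6.6}
$$

**Passage to a ball.** Let $\Omega=\{x\in\mathbb R^d:|x|^d<8d\}$, and substitute $y=8-|x|^d/d$. On $\{y\le7\}$ put
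$$
a(x,t)=\varrho(y,t)^{1-p}|x|^{-(d-1)p}.
$$
On $\{y\ge7\}$ we have $u=v=1$, $\xi=\eta=2$ and $\varrho=1/4$. Extend $a$ there as a smooth, positive, time-independent function. Then
$$
a|\nabla u|^{p-2}\nabla u=-F(y,t)\frac{x}{|x|^d},
$$
and the divergence of this field is $\partial_yF$. The same calculation applies to $v$. So both pairs are weak solutions of (P) with zero source.

Integration of radial functions in $x$ is a constant multiple of integration in $y$. Thus (6.1) and (6.6) give the asserted linear growth.

Since $y$ is comparable to $\operatorname{dist}(x,\partial\Omega)$, the coefficient $a$ satisfies the stated bounds. By the proof of the Corollary,
$$
\int_Q\Lambda_\varepsilon\le C\int_\Omega\min\Big(1,\frac{\varepsilon}{\operatorname{dist}(x,\partial\Omega)}\Big)^2dx\le C\varepsilon.
$$
The fluxes are bounded, so assertion 1 follows.

Finally, the solutions that Theorem 1 assigns to $\xi(0)$ and $\eta(0)$ are weak, and by (1.2) their $L^1$ distance never exceeds its initial value. At least one of them therefore differs from the solution just constructed with the same data. The functions $u(\cdot,0)$ and $v(\cdot,0)$ are Lipschitz and vanish on $\partial\Omega$, so assertion 2 follows. ∎
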